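# The Spectrum of Superconformal Multi-Black Hole Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The near-horizon quantum mechanics of $N$ BPS black holes in five-dimensional $\mathcal N=1$ supergravity is studied for every $N$ and any number of vector multiplets. The moduli space metric is expressed as the minimum of a sum of squares and is thereby shown to be positive definite. The moduli space has a singular stratum for each division of the black holes into widely separated clusters. It is shown that the supercharge nevertheless has only one closed extension, so that no boundary conditions need to be chosen. The operator $L_0=\frac12(H+K)$ is proved to have a purely discrete spectrum, and the Hilbert space to be a direct sum of unitary lowest weight representations of $D(2,1;0)$ with finite multiplicities. The number of states with $L_0\le E$ is found to grow as $E^{4(N-1)}$, with a coefficient given by the volume of the moduli space at fixed $K$.

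## 1. Introduction

A particle on the half line already shows what is involved in defining a superconformal quantum mechanics. On $L^2(\mathbb R_+,dr)$ take

$$A_s=\partial_r+\frac sr,\qquad K=\frac{r^2}{2}, \tag{1.1}$$

with partner Hamiltonians $H=\frac12A_s^*A_s$ and $H=\frac12A_sA_s^*$. For $|s|\ge\frac12$ the operator $A_s$ on compactly supported functions has a single closed extension. For $|s|<\frac12$ a boundary condition must be chosen at $r=0$ [1]. If $A_s$ is given its largest domain, $H+K$ has the complete set of eigenfunctions

$$r^{\iota+1/2}e^{-r^2/2}L^{(\iota)}_n(r^2),\qquad H+K=2n+1+\iota,\qquad n=0,1,\dots, \tag{1.2}$$

where $L^{(\iota)}_n$ is a Laguerre polynomial and

$$\iota=|s-\tfrac12|\ \ \text{for } A_sA_s^*,\qquad 
\iota=\begin{cases}s+\frac12,& s\ge\frac12\\ -s-\frac12,& s<\frac12\end{cases}\ \ \text{for } A_s^*A_s . \tag{1.3}$$

As de Alfaro, Fubini and Furlan observed [2], adding $K$ turns the continuum of $H$ into a discrete tower. However $K$ controls only large $r$ and has no effect on what happens at small $r$.

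Michelson and Strominger [3] found that the near-horizon moduli space of $N$ black holes in pure five-dimensional supergravity has $D(2,1;0)$ symmetry. They noted that $K$ diverges when two black holes coincide, and argued from this that $L_0$ has a discrete spectrum. For $N=2$ the problem reduces to (1.1). For $N\geq3$ the argument is incomplete, because the level sets of $K$ are not compact. A cluster of black holes can recede from the others at finite $K$ and finite distance in moduli space. The metric is singular there, and the singular strata meet one another. Boundary conditions might be needed on these strata, and infinitely many low-lying states might accumulate near them. Before any of this, one needs to know that the metric, which is the second derivative of a divergent integral, is positive.

In this paper we settle these questions for all $N\ge2$. We allow any number of vector multiplets, and assume only that the scalars stay inside their moduli space for all positions of the black holes, in the sense specified in section 2. With $d=4(N-1)$ the dimension of the moduli space, we prove the following.

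**(i)** The near-horizon metric is positive definite. It is bounded above and below by constant multiples of $\sum_{A<B}|dU_{AB}|^2/|U_{AB}|^4$, where $U_{AB}=U_A-U_B$ are the separations.

**(ii)** The complex supercharge has a unique closed extension whose adjoint extends the conjugate supercharge. The supersymmetric Hamiltonian is therefore unique.

**(iii)** The spectrum of $L_0$ is positive and purely discrete, and

$$\#\{L_0\le E\}\ \sim\ 4^{N-1}\,\mathcal V\,\frac{(2E)^d}{d!}\qquad (E\to\infty), \tag{1.4}$$

where $\mathcal V<\infty$ is the volume of $\{K=\frac12\}$ divided by that of the unit sphere $S^{d-1}$.

**(iv)** The Hilbert space is an orthogonal sum of irreducible unitary lowest weight representations of $D(2,1;0)$, each with finite multiplicity.

The classical theory is taken from earlier work. Gutowski and Papadopoulos extended the metric of [3] to vector multiplets [4] and found the classical superconformal symmetry for black holes with regular horizons [5]. The generators were constructed as differential operators in [6, 7]. The closest quantum results are those of Britto-Pacumio, Maloney, Stern and Strominger [8], who counted the BPS states of two and three black holes in pure supergravity, partly by comparing regions of the moduli space with products. Recent work on superconformal indices [9, 10] takes discreteness of the spectrum as an input, and gives related models in which the boundary conditions are ambiguous. We know of no earlier proof of (i) with vector multiplets, or of (ii)–(iv) for general $N$.

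The paper is arranged as follows. In section 2 we derive a variational formula for the metric and prove (i). In section 3 we describe the singular strata and develop two tools for counting states near them. In section 4 we prove (ii) and (iii) by induction on $N$, and in section 5 we prove (iv). Section 6 comments on black hole entropy.

## 2. Derivation of a Variational Formula for the Metric

In this section we write the moduli space metric as a minimum of positive terms and bound it from both sides. Constants $C$ may depend on $N$, the theory and the charges. The symbol $\asymp$ means equality up to such constant factors.

The scalars $X^I$ obey $\frac16C_{IJK}X^IX^JX^K=1$. Set $X_I=\frac16C_{IJK}X^JX^K$, and let $G_{IJ}=\frac92X_IX_J-\frac12C_{IJK}X^K$ be the gauge coupling matrix. The near-horizon solution with charge vectors $q_A$ is [4]

$$ds^2=-F^{-2/3}dt^2+F^{1/3}dx^2,\qquad F^{1/3}X_I=\tfrac13Z_I,\qquad Z_I=\sum_Aq_{AI}h_A,\qquad h_A=\frac1{|x-U_A|^2}. \tag{2.1}$$

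The second equation determines $F$ as a function of $Z$, homogeneous of degree three. *We assume that it has a smooth solution, with $F>0$ and $G_{IJ}>0$, on an open cone containing the convex hull of the $q_A$.* This holds for all positive charges in pure supergravity, where one may take $F=Z^3$, and in the STU model, where $F=Z_1Z_2Z_3$.

Positivity of $G_{IJ}$ makes $F^{1/3}$ concave. Indeed $X^IX_I=1$, $X_IdX^I=0$ and $dX_I=-\frac23G_{IJ}dX^J$. Hence $dF^{1/3}=\frac13X^IdZ_I$, and the second derivative of $F^{1/3}$ along a line is $-\frac23F^{1/3}G_{IJ}dX^IdX^J$. Write $F^I$ and $F^{IJ}$ for the derivatives of $F$, and put $Q_A=F(q_A)^{1/3}$. Concavity and homogeneity give

$$P^{IJ}\equiv-F^{IJ}+\frac{2F^IF^J}{3F}\ge0,\qquad F^{1/3}\ge\sum_AQ_Ah_A,\qquad F^I(q_A)\,q_{BI}\ge3Q_A^2Q_B . \tag{2.2}$$

With $\psi=\sum_Ah_A$, the ratio $Z/\psi$ stays in the compact convex hull of the charges. Therefore $F\asymp\psi^3$, $F^I=O(\psi^2)$ and $F^{IJ}=O(\psi)$.

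Identify $\mathbb R^4$ with the quaternions $\mathbb H$, with basis $e_\mu=1,i,j,k$. The moduli space $\mathcal M_N$ consists of the configurations $U\in\mathbb H^N$ of distinct points, modulo translations. Its three complex structures are right multiplication by $i,j,k$. The metric of [3, 4] is obtained from the potential $L=-\int F\,d^4x$ as

$$g(v,v)=\Delta_sL(U+vs)\big|_{s=0},\qquad v\in\mathbb H^N,\quad s\in\mathbb H, \tag{2.3}$$

up to a constant factor that can be absorbed by rescaling $U$.

To define $L$, remove a ball of radius $\delta$ around each $U_A$ and call the result $L_\delta$. Near $U_A$ write $Z=q_Ah_A+Z'$, with $Z'$ smooth and harmonic. Then $F=F(q_A)h_A^3+F^I(q_A)Z'_Ih_A^2+h_AR$ with $R$ smooth. The mean value property gives

$$L_\delta=-\frac{\pi^2}{\delta^2}\sum_AF(q_A)+K\ln\delta+L+O(\delta^2),\qquad K=2\pi^2\sum_{A\ne B}\frac{F^I(q_A)\,q_{BI}}{|U_{AB}|^2}, \tag{2.4}$$

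and this expansion may be differentiated in $U$. Since $\Delta_sK(U+vs)=0$, the divergent terms drop out of (2.3), and $g$ is the limit of $\Delta_sL_\delta$.

We first recover the conformal structure of [3, 5]. The substitution $x\to xq$ gives $L_\delta(Uq)=|q|^{-2}L_{\delta/|q|}(U)$, so

$$L(Uq)=|q|^{-2}\big(L(U)-K(U)\ln|q|\big). \tag{2.5}$$

Thus $g$ is invariant under $U\to Uq$ for $|q|=1$, and the vector field $D=-U$ obeys $\mathcal L_Dg=2g$. Equation (2.5) also gives $dL(Ue_\mu)=-\delta_{\mu0}(2L+K)$. Differentiate this along $ve_\mu$, sum over $\mu$, and use $\sum_\mu e_\mu^2=-2$. The result is

$$g(D,\cdot)=dK,\qquad g(D,D)=2K. \tag{2.6}$$

For $N=2$ every tangent vector has the form $Uq$, so (2.6) determines the metric. In pure supergravity it is

$$g=12\pi^2Q_1Q_2(Q_1+Q_2)\frac{|dU_{12}|^2}{|U_{12}|^4}. \tag{2.7}$$

We now compute (2.3) by letting space flow along with the black holes. Let $\phi:\mathbb H\to\mathbb H$ be smooth, compactly supported, and equal to $v_A$ near $U_A$. For small $s$ and $\delta$, the diffeomorphism $x\mapsto x+\phi(x)s$ carries the excised balls to their displaced positions. Hence

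$$L_\delta(U+vs)=-\int F(Z^s)\,J^s\,d^4x,\qquad Z^s=\sum_A\frac{q_A}{|x-U_A+(\phi-v_A)s|^2}, \tag{2.8}$$

over a fixed region, where $J^s$ is the Jacobian.

Let $\mathcal D=\sum_\mu\bar e_\mu\partial_\mu$ be the flat Dirac operator. Each $Z^s_I$ is harmonic in $s$. Regarded as quaternions, the $s$-gradients of $Z_I^s$ and $J^s$ at $s=0$ are the conjugates of

$$a_I=\sum_Aq_{AI}(\mathcal Dh_A)(\phi-v_A)\qquad\text{and}\qquad\mathcal D\phi .$$

Let $M_\mu$ be the Jacobian matrix of $\phi e_\mu$. Then $\sum_\mu(\operatorname{tr}M_\mu)^2=|\mathcal D\phi|^2$. Using $e_\mu\bar e_\nu+e_\nu\bar e_\mu=2\delta_{\mu\nu}$,

$$\sum_\mu\operatorname{tr}M_\mu^2=\sum_{\mu,\nu}\langle\bar e_\nu\partial_\mu\phi,\bar e_\mu\partial_\nu\phi\rangle=2|\nabla\phi|^2-|\mathcal D\phi|^2 .$$

Therefore $\Delta_sJ^s=2|\mathcal D\phi|^2-2|\nabla\phi|^2$ at $s=0$. Letting $\delta\to0$, we obtain the absolutely convergent integral

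$$g(v,v)=\int\Big[2F\big(|\nabla\phi|^2-|\mathcal D\phi|^2\big)-2F^I\langle a_I,\mathcal D\phi\rangle-F^{IJ}\langle a_I,a_J\rangle\Big]d^4x. \tag{2.9}$$

Introduce the twistor operator $T_\mu\phi=\partial_\mu\phi-\frac14e_\mu\mathcal D\phi$, for which $|\nabla\phi|^2=|T\phi|^2+\frac14|\mathcal D\phi|^2$. Completing the square turns (2.9) into

$$g(v,v)=\mathcal I[\phi]-\frac32\int F|\beta|^2\,d^4x, \tag{2.10}$$

where

$$\mathcal I[\phi]=\int\Big(2F|T\phi|^2+P^{IJ}\langle a_I,a_J\rangle\Big)d^4x,\qquad\beta=\mathcal D\phi+\frac{2F^Ia_I}{3F}. \tag{2.11}$$

Call $\phi$ *admissible* if it differs from a field of the kind just used by some $\eta$ with

$$\int\psi^3\big(|\nabla\eta|^2+\psi|\eta|^2\big)d^4x<\infty .$$

Every term of (2.10) is continuous in this norm. Smooth $\eta$ with compact support away from the $U_A$ are dense, because one can cut off near the poles and near infinity with gradients $O(\psi^{1/2})$. So (2.10) holds for all admissible $\phi$.

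The one negative term in (2.10) can be removed by solving a Dirac equation, as in Witten's proof of the positive energy theorem [11]. Berndtsson's argument for Prékopa-type inequalities [12] is a complex analogue. Under $\phi\to\phi+\eta$,

$$\beta\to\beta+F^{-2/3}\,\mathcal D\big(F^{2/3}\eta\big).$$

For the original $\phi$, the source $F^{2/3}\beta$ is $O(|x-U_A|^{-2})$ at the poles and $O(|x|^{-5})$ at infinity. Convolving it with $-x/(2\pi^2|x|^4)$ gives a solution of $\mathcal D\xi=-F^{2/3}\beta$ which is $O(|x-U_A|^{-1})$ and $O(|x|^{-3})$ respectively. By interior elliptic estimates, $\nabla\xi$ obeys the same bounds with each exponent lowered by one. Then $\eta=F^{-2/3}\xi$ is $O(|x-U_A|^3)$ at the poles and $O(|x|)$ at infinity, and it has finite norm. This choice sets $\beta=0$, and we conclude that

$$g(v,v)=\min_{\phi\ \text{admissible}}\ \mathcal I[\phi]. \tag{2.12}$$

Both bounds in (i) follow from (2.12). For the lower bound, take the minimizing $\phi$, drop the term with $P^{IJ}$, and use $F\ge(Q_Ah_A+Q_Bh_B)^3$. What remains is the functional of the pair $A,B$ in pure supergravity, for which $\phi$ is still admissible. By (2.12) for that pair and (2.7),

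$$g(v,v)\ \ge\ 12\pi^2Q_AQ_B(Q_A+Q_B)\frac{|v_{AB}|^2}{|U_{AB}|^4}\qquad\text{for every }A\ne B. \tag{2.13}$$

For the upper bound, use the admissible trial field $\phi=\sum_Ap_Av_A$ with $p_A=h_A^2/\sum_Bh_B^2\le Nh_A^2/\psi^2$. Since $|\nabla h_A|=2h_A^{3/2}$,

$$|\nabla\phi|\le C\psi^{1/2}\sum_{A\ne B}p_Ap_B|v_{AB}|,\qquad|a_I|\le C\sum_{A\ne B}h_A^{3/2}p_B|v_{AB}|.$$

The integrand of $\mathcal I$ is then at most $C\sum_{A\ne B}|v_{AB}|^2h_A^3h_B^4/(h_A+h_B)^3$. Each of these terms is integrable, and by scaling its integral is a constant times $|v_{AB}|^2/|U_{AB}|^4$. Together with (2.13), this gives

$$g\asymp g_0\equiv\sum_{A<B}\frac{|dU_{AB}|^2}{|U_{AB}|^4}, \tag{2.14}$$

which proves (i).

## 3. The Boundary of the Moduli Space

In this section we set up the quantum theory and show that each singular region is comparable to a product involving fewer black holes. We then explain how to count states using such a comparison.

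Use right multiplication by $i$ as the complex structure, with linear holomorphic coordinates $u^a$. Following [7, 8], the Hilbert space $\mathcal H$ consists of $(p,0)$-forms of all degrees, square integrable with respect to $g$ and the measure

$$\mu=(\det g)^{1/4}d^dU. \tag{3.1}$$

We do not factor $e^{-K}$ out of the wave functions. The complex supercharge is $\partial$, with formal adjoint $\partial^\dagger$.

Give $\partial$ its largest domain, consisting of all $f\in\mathcal H$ whose distributional derivative $\partial f$ lies in $\mathcal H$. Let $\partial^*$ be its Hilbert space adjoint. Then $H=\partial\partial^*+\partial^*\partial$ is self-adjoint [13], with quadratic form

$$\mathcal E(f)=\|\partial f\|^2+\|\partial^*f\|^2 .$$

We define $H+K$ as a sum of quadratic forms. Statement (ii) says that smooth compactly supported forms are dense in $\operatorname{dom}\partial$ for the graph norm $\|f\|+\|\partial f\|$.

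Set $W_{AB}=U_{AB}^{-1}$. Then $g_0=\sum_{A<B}|dW_{AB}|^2$, and $g_0$ obeys (2.6) with $K_0=\frac12|W|^2$. Let $\overline{\mathcal M}_N$ be the closure of the moduli space in $W$-space. Sets on which $K$ is bounded have compact closure there. By (2.14), smooth compactly supported functions of $W$ have bounded gradient.

A point $w\in\overline{\mathcal M}_N$ divides the black holes into clusters, with $A$ and $B$ in the same cluster when $w_{AB}\ne0$. This is an equivalence relation, since it says that $U_{AB}$ stays bounded as $W\to w$. Let $k$ be the number of clusters. Then $k=1$ on $\mathcal M_N$ and $k=N$ only at $w=0$.

Choose one black hole from each cluster. Let $z\in\mathcal M_k$ be their configuration, and let $y\in\mathbb H^{N-k}$ be the positions of the other black holes relative to their representatives. These are linear holomorphic coordinates. The point $w$ is reached as $y\to y_0$ and $K_0(z)\to0$, so it lies on a stratum of dimension $4(N-k)$ parametrized by $y_0$. The boxes

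$$O_\rho=\{\,|y-y_0|<\rho,\ \ 2K_0(z)<\rho^2\,\} \tag{3.2}$$

form a basis of neighborhoods of $w$, and $O_\rho$ contains all points of $\mathcal M_N$ with $|W-w|<c\rho$ for some $c>0$.

In a small box the pairs within clusters contribute $\asymp|dy|^2$ to $g_0$. For a pair in different clusters $a,b$ we have $|U_{AB}|\asymp|z_{ab}|\gg1$ and $dU_{AB}=dz_{ab}+O(dy)$. Hence

$$g\asymp|dy|^2+g_0(z),\qquad\mu\asymp d^{4(N-k)}y\ \mu_0(z), \tag{3.3}$$

where $\mu_0$ is the measure (3.1) of $g_0$ on $\mathcal M_k$. The constants are uniform on compact subsets of the stratum.

For an open set $O$, let $n(O,\lambda)$ be the largest dimension of a space of forms $f$ in the domain of $\mathcal E$ which vanish outside $O$ and obey $\mathcal E(f)\le\lambda\|f\|^2$. We need two properties of $n$.

*Localization.* For real $\chi_j$ with bounded gradients and $\sum_j\chi_j^2=1$, the cross terms cancel in the standard identity

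$$\sum_j\mathcal E(\chi_jf)=\mathcal E(f)+\sum_j\big\||\partial\chi_j|f\big\|^2. \tag{3.4}$$

If finitely many $\chi_j$ are supported in sets $O_j$ covering $O$, the min-max principle gives

$$n(O,\lambda)\le\sum_jn(O_j,\lambda+C). \tag{3.5}$$

*Comparison.* Suppose two Hermitian manifolds with measures share an open set $O'$, on which their complex structures agree and their metrics and measures are comparable. Let $0\le\chi\le1$ be smooth on both manifolds, supported in $O'$, equal to one on $O$, and such that $|d\chi|\le b$. Then, with primes denoting the second manifold,

$$n(O,\lambda)\le n'\big(O',\,C(\lambda+b^2)\big), \tag{3.6}$$

where $C$ depends only on the dimension and the comparison constants.

This needs proof, because $\partial^*$ contains derivatives of the metric, which (3.3) does not control. We use the pairing familiar from the div-curl lemma [14]. Let $f$ belong to a space counted by $n(O,\lambda)$, with $\lambda>0$. Define $h$ pointwise by $\langle\cdot,h\rangle'=\langle\cdot,f\rangle$. For $u$ in the domain of $\partial$ on the second manifold,

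$$\langle\partial u,h\rangle'=\langle\partial(\chi u),f\rangle=\langle\chi u,\partial^*f\rangle .$$

So on the second manifold $f\in\operatorname{dom}\partial$ and $h\in\operatorname{dom}\partial^*$, and both $\|\partial f\|'$ and $\|\partial^*h\|'$ are at most $C\sqrt\lambda\,\|f\|$.

Let $\Pi$ be the spectral projection of $H'$ on $[0,\Lambda]$, and put $S=\partial^*H'^{-1}(1-\Pi)$. Then $\|S\|\le\Lambda^{-1/2}$ and $(1-\Pi)f=\partial Sf+S\partial f$. Therefore

$$|\langle(1-\Pi)f,h\rangle'|\le|\langle Sf,\partial^*h\rangle'|+|\langle S\partial f,h\rangle'|\le C\sqrt{\lambda/\Lambda}\,\|f\|^2 .$$

Choose $\Lambda$ to be a large multiple of $\lambda$, so that the right side is at most $\frac12\|f\|^2$. Since $\langle f,h\rangle'=\|f\|^2$ and $\chi h=h$, it follows that $\|\chi\Pi f\|'\ge\|f\|/C$. Also $\mathcal E'(\chi\Pi f)\le C(\Lambda+b^2)\|f\|^2$. Thus $f\mapsto\chi\Pi f$ is injective, and its image is counted by the right side of (3.6).

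## 4. The Spectrum of $L_0$

In this section we prove (ii) and (iii). The argument applies equally to $g$ and $g_0$. It uses only that the metric is Hermitian, invariant under $U\to Ue^{i\vartheta}$, comparable to $g_0$, and obeys $\mathcal L_Dg=2g$ and (2.6). Setting $r=\sqrt{2K}$, the last two conditions make it a cone $dr^2+r^2g_B$ over $B=\{r=1\}$, with $D=r\partial_r$. The measure (3.1) is invariant under dilations.

We prove two statements together by induction on $N$:

**(A)** Smooth compactly supported forms are dense in $\operatorname{dom}\partial$.

**(B)** $n(\{r<\rho\},\lambda)\le C(1+\rho\sqrt\lambda)^d$ for all $\rho,\lambda>0$.

Both are trivial for $N=1$, where the moduli space is a point.

We begin away from the tip of the cone. Let $w\neq0$, so that $k<N$. By (3.3), a small box $O_{2\rho}$ is comparable to a subset of $\mathbb T\times\mathcal M_k$, where $\mathbb T$ is a flat complex torus of side $5\rho$ and $\mathcal M_k$ carries $g_0$.

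Expand forms on the product in Fourier modes on $\mathbb T$. On the mode with momentum $\xi$, the torus part of $\partial$ is a bounded operator, and $\mathcal E$ is $\frac12|\xi|^2\|f_\xi\|^2$ plus the quadratic form of $\mathcal M_k$. Statement (A) for $\mathcal M_k$ therefore implies (A) for the product. There are at most $C(1+\rho\sqrt\lambda)^{4(N-k)}$ modes with $|\xi|^2\le2\lambda$. Combining (B) for $\mathcal M_k$ with (3.6), where $b=C/\rho$, gives

$$n(O_\rho,\lambda)\le C(1+\rho\sqrt\lambda)^d. \tag{4.1}$$

The graph norm of $\partial$ involves no derivatives of the metric. So any $f\in\operatorname{dom}\partial$ supported in $O_\rho$ can be approximated on $\mathcal M_N$ by cutting off its approximants on the product.

A shell $\{r_1<r<r_2\}$ with $r_1>0$ is covered by finitely many boxes. Using a partition of unity and (3.5), we find that (A) holds for forms supported in a shell, and that

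$$n(\{1<r<2\},\lambda)\le C(1+\lambda)^{d/2}. \tag{4.2}$$

To treat the tip we separate variables. The method is Cheeger's [15], and Dolbeault versions of it appear in [16]. Let $V=-u^a\partial/\partial u^a$, so that $D=V+\bar V$, and let $\theta=2\,\partial\ln r$. Then $\partial\theta=0$, $i_V\theta=1$ and $|\theta|^2=2/r^2$.

Call a form horizontal if it is annihilated by $i_V$. By (2.6), every form splits orthogonally as $\alpha+\theta\wedge\beta$ with $\alpha$ and $\beta$ horizontal. Using dilations we regard these as $r$-dependent forms on $B$. The $U(1)$ generator $\mathcal L_{V-\bar V}$ has integer eigenvalues $\ell$. Cartan's formula $\{\partial,i_V\}=\mathcal L_V$ gives

$$\partial(\alpha+\theta\wedge\beta)=\partial_B\alpha+\theta\wedge\Big[\tfrac12(r\partial_r+\ell)\alpha-\partial_B\beta\Big], \tag{4.3}$$

where $\partial_B$ is an $r$-independent nilpotent differential operator on $B$. We give $\partial_B$ its largest domain.

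Let $f=\alpha+\theta\wedge\beta\in\operatorname{dom}\partial$ have definite $\ell$, and let $\varphi(r)$ be a test function. Equation (4.3) shows that $\int\varphi\,\alpha\,dr$ and $\int\varphi\,\beta\,dr$ lie in $\operatorname{dom}\partial_B$. This has two consequences. First, if $\eta\in\operatorname{dom}\partial_B^*$, then $\varphi\eta\in\operatorname{dom}\partial^*$. Second, any orthogonal splitting of the complex $\partial_B$ at fixed $\ell$ splits $\partial$ together with its domain.

Let $n_B(\lambda)$ be the counting function of the quadratic form $\|\partial_B\eta\|^2+\|\partial_B^*\eta\|^2+\|\ell\eta\|^2$. Take $m$ bump functions with disjoint supports in $1<r<2$ and $\|\varphi'\|\le Cm\|\varphi\|$. Multiplying them by the forms counted by $n_B(m^2)$ gives $m\,n_B(m^2)\le n(\{1<r<2\},Cm^2)$. By (4.2),

$$n_B(m^2)\le Cm^{d-1}. \tag{4.4}$$

So the complex on $B$ has a discrete spectrum at each $\ell$. It has an orthonormal basis made up of harmonic forms $\eta$, and of pairs $\eta,\eta'$ with $\partial_B\eta=\sigma\eta'/\sqrt2$ and $\sigma>0$.

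Let $\eta$ have degree $p$ and charge $\ell$, and set

$$\gamma=\ell+p+\tfrac12 .$$

The forms built on a pair are

$$r^{p+\frac12}f_0\,\eta+r^{p+\frac32}\Big(f_1\frac{\theta\wedge\eta}{\sqrt2}+f_2\,\eta'\Big)+r^{p+\frac52}f_3\frac{\theta\wedge\eta'}{\sqrt2},$$

with squared norm $\sum_i\int|f_i|^2dr$. By (4.3), $\sqrt2\,\partial$ acts through the two maps

$$d_0:\ f_0\mapsto\Big(A_\gamma f_0,\ \frac\sigma rf_0\Big),\qquad d_1:\ (f_1,f_2)\mapsto A_{\gamma+1}f_2-\frac\sigma rf_1 . \tag{4.5}$$

For a harmonic $\eta$ only $f_0$ and $f_1$ are present, and $\sqrt2\,\partial$ is $A_\gamma$.

Each of these operators has only one closed extension. For a harmonic form this is because $\gamma$ is half an odd integer, so that $|\gamma|\ge\frac12$. For a pair, any $f_0$ in the largest domain of $d_0$ has $f_0/r\in L^2$, so cutting it off at $0$ and $\infty$ converges in the graph norm. The same argument applies to $f_3$ and the formal adjoint of $d_1$, and hence the extension of $d_1$ is unique too.

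Finite sums of modes with compactly supported radial functions are thus dense in $\operatorname{dom}\partial$. Such sums are supported in shells, where (A) is already known. This proves (A).

The spectrum can now be read off. For a pair, $(-d_0^*,d_1)$ acts on $(f_1,f_2)$ as

$$\partial_r+\frac1r\begin{pmatrix}-\gamma&-\sigma\\-\sigma&\gamma+1\end{pmatrix}. \tag{4.6}$$

Its adjoint acts on $(f_0,f_3)$ and has the smallest domain, as just shown. So (4.6) has the largest domain. The matrix has eigenvalues $\frac12\pm\nu$, where

$$\nu=\sqrt{(\gamma+\tfrac12)^2+\sigma^2}>0 .$$

A pair therefore gives two copies of the system (1.1), with $s=\frac12\pm\nu$, and a harmonic form gives one copy with $s=\gamma$. By (1.3), the towers (1.2) that occur have

$$\iota=\nu-1,\ \nu,\ \nu,\ \nu+1\quad\text{(pairs)},\qquad\iota=|\gamma|-\tfrac12,\ |\gamma|+\tfrac12\quad\text{(harmonic forms)}. \tag{4.7}$$

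In every case $\iota>-1$ and $\iota\ge(|\ell|+\sigma)/C-C$, where $\sigma=0$ for harmonic forms. Together with (4.4), this shows that $H+K$ has a positive, purely discrete spectrum, with

$$\#\{H+K\le E\}\le C(1+E)^d. \tag{4.8}$$

A dilation carries $H+\tau^2K$ to $\tau(H+K)$. Take $\tau=\sqrt\lambda/\rho$. The forms counted in (B) then have $H+\tau^2K\le\frac32\lambda$, so (B) follows from (4.8). The induction is complete, and (ii) and discreteness are proved. Note that (B) is the bound (4.1) at $w=0$.

It remains to derive (1.4). By another dilation, the number of states with $H+K\le E$ equals the number with $\hbar^2H+K\le1$, where $\hbar=1/E$. The operator $H$ has principal symbol $\frac12|\xi|^2$ and acts on a bundle of rank $4^{N-1}$. On a smooth domain $\Omega$ with compact closure in $\mathcal M_N$, the ordinary Weyl law for the Dirichlet problem gives

$$\frac{4^{N-1}}{(2\pi\hbar)^d}\Big(\operatorname{vol}\big\{(U,\xi)\in T^*\Omega:\ \tfrac12|\xi|^2+K\le1\big\}+o(1)\Big) \tag{4.9}$$

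states. This is a lower bound on the full count. As $\Omega$ exhausts $\mathcal M_N$, the volume tends to $\mathcal V$ times its value in flat space, which is $(2\pi)^d/d!$. Comparison with (4.8) shows that $\mathcal V$ is finite.

For the upper bound we show that the singular strata contribute nothing at this order. A compact subset of a stratum with $k\ge2$ clusters is covered by $O(\rho^{-4(N-k)})$ boxes of size $\rho$. By (4.1), these boxes satisfy

$$\sum_j\limsup_{\lambda\to\infty}\lambda^{-d/2}n(O_j,\lambda)=O(\rho^{4(k-1)}),$$

which tends to zero with $\rho$. The singular set is a countable union of such compact subsets, and its intersection with $\{K\le2\}$ is compact. For any $\epsilon>0$, this intersection therefore has a finite cover by boxes for which the sum is less than $\epsilon$.

Now apply (3.4) with a partition of unity subordinate to these boxes, one domain $\Omega$, and the region $\{K>\frac32\}$. The localization error is $O(\hbar^2)$. For small $\hbar$ the last region contributes no states, the boxes contribute at most $C\epsilon\hbar^{-d}$, and $\Omega$ contributes (4.9). Letting $\epsilon\to0$ gives

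$$\#\{H+K\le E\}\sim4^{N-1}\mathcal V\,\frac{E^d}{d!},$$

which is (1.4). This proves (iii).

As a check, take $N=2$, where $B$ is the unit three-sphere. Spherical harmonics of bidegree $(a,b)$ with $a\ge1$ give the pairs. They have $\ell=b-a$ and $\sigma^2=4a(b+1)$, so $\nu=a+b+1$, with multiplicity $a+b+1$. The harmonic forms have $\gamma=\pm(n+\frac12)$ with multiplicity $n+1$, in agreement with the BPS count of [8]. Summing (4.7),

$$\operatorname{Tr}x^{2L_0}=\frac{2x(1+x^2)}{(1-x)^4}.$$

The behavior of this expression as $x\to1$ agrees with (1.4) for $\mathcal V=1$.

## 5. Superconformal Symmetry

The construction of $H$ singled out one of the three complex structures. In this section we show that its domain is nevertheless invariant under the R-symmetries, and deduce (iv).

We use two known facts about the generators as differential operators [6, 7, 17].

First, consider any positive metric of the form (2.3), conformal or not, with the measure (3.1). Its two Kähler forms for $j$ and $k$ combine into a $\partial$-closed $(2,0)$-form $\omega$. The operator $\omega\wedge$, its adjoint and the form degree generate a group $SU(2)_I$ that commutes with $\{\partial,\partial^\dagger\}$. If the metric is invariant under $U\to Uq$ for $|q|=1$, there is also a unitary group $SU(2)_R$ commuting with $\{\partial,\partial^\dagger\}$. It acts by this substitution on the coefficients of a form in the basis $du^a$.

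Second, suppose that in addition $\mathcal L_Dg=2g$ and (2.6) hold. Then $\partial$, $\partial^\dagger$, $K$ and their images under $SU(2)_R\times SU(2)_I$ generate $D(2,1;0)$, together with the generators of these two groups.

To pass from differential operators to the self-adjoint $H$, we approximate $g$ by complete metrics, a device borrowed from Demailly [18]. Adding $\frac\epsilon2\sum_{A<B}\ln|U_{AB}|$ to $L$ gives

$$g_\epsilon=g+\epsilon\sum_{A<B}\frac{|dU_{AB}|^2}{|U_{AB}|^2}. \tag{5.1}$$

This metric is again of the form (2.3) and is rotationally invariant. It is complete, because every $\ln|U_{AB}|$ is Lipschitz. By Chernoff's theorem [19], its Hamiltonian $H_\epsilon$ is essentially self-adjoint on smooth compactly supported forms. Hence $(1+H_\epsilon)^{-1}$ commutes with $SU(2)_R$ and with $\omega_\epsilon\wedge$.

Let $f_\epsilon\to f$ smoothly, with supports in a fixed compact set, and put $u_\epsilon=(1+H_\epsilon)^{-1}f_\epsilon$. The five forms

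$$u_\epsilon,\quad\partial u_\epsilon,\quad\partial^\dagger_\epsilon u_\epsilon,\quad\partial^\dagger_\epsilon\partial u_\epsilon,\quad\partial\partial^\dagger_\epsilon u_\epsilon$$

have $g_\epsilon$-norms at most $\|f_\epsilon\|_\epsilon$. By interior elliptic estimates, any sequence $\epsilon\to0$ has a subsequence along which $u_\epsilon$ converges smoothly on compact sets. The limit $u$ solves $(1+\{\partial,\partial^\dagger\})u=f$. By Fatou's lemma, the limits of all five forms lie in $\mathcal H$.

Here (ii) enters. It implies that $\partial^*$ is $\partial^\dagger$ with its largest domain. So these five conditions place $u$ in the domain of $H$, and $u=(1+H)^{-1}f$.

Apply this result to $f$ and its rotations, and then to $f$ and $\omega_\epsilon\wedge f$. It shows that $(1+H)^{-1}$ commutes with $SU(2)_R$ and with $\omega\wedge$. Since $(1+H)^{-1}$ is self-adjoint and preserves the degree, it commutes with all of $SU(2)_R\times SU(2)_I$. The same is true of $K$, and hence of $L_0$.

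Let $\mathcal H_{\rm fin}$ be the space of finite linear combinations of $L_0$ eigenstates. It is dense, and by elliptic regularity it consists of smooth forms. We have just seen that it is invariant under $SU(2)_R\times SU(2)_I$. The operators $A_s$, $A_s^*$ and $r^2$ take the functions (1.2) to finite combinations of such functions, so it is also invariant under $\partial$, $\partial^*$ and $K$. Therefore all of $D(2,1;0)$ acts on $\mathcal H_{\rm fin}$, with the correct hermiticity relations.

The eigenspaces of $L_0$ are finite dimensional, so the orthogonal complement of a submodule is a complementary submodule. An irreducible $SU(2)_R\times SU(2)_I$ multiplet in the lowest eigenspace thus generates an irreducible lowest weight module, which splits off. Repeating this step exhausts the spectrum, and only finitely many modules begin below any given value of $L_0$. This proves (iv).

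## 6. Discussion

We have shown that the near-horizon theory of any number of five-dimensional BPS black holes has a positive metric, a unique supersymmetric quantization, and a discrete spectrum organized by $D(2,1;0)$. The properties of the supergravity that entered were the homogeneity of $F$ and the concavity of $F^{1/3}$, which follows from positivity of the kinetic terms. Uniqueness rests on the quantization of the $U(1)$ charge, which keeps $\gamma$ out of the interval $(-\frac12,\frac12)$ at every stratum. We have treated the black holes as distinguishable. Permutations of identical black holes commute with the generators, so (ii), (iv) and discreteness pass to the invariant subspace.

It was suggested in [3] that this quantum mechanics might account for the entropy of the composite black hole. For $N$ unit charges in pure supergravity, that entropy grows as $N^{3/2}$. Equation (1.4) counts all states, BPS or not, and its coefficient is easily bounded.

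In this theory the trial field of section 2 gives $g\le CN^6g_0$ with $C$ independent of $N$, and $K\ge K_0$. Divide the moduli space according to the minimal spanning tree of the $N$ points. Every edge on the tree path from $A$ to $B$ is at most as long as $U_{AB}$. Hence $g_0\le N^3\sum_e|dW_e|^2$ and $K_0\ge\frac12\sum_e|W_e|^2$, with the sums running over the edges of the tree. There are $N^{N-2}$ trees, so

$$\mathcal V=(2\pi)^{-d/2}\int e^{-K}d\mathrm{vol}_g\ \le\ N^{N-2}(CN^9)^{2(N-1)}. \tag{6.1}$$

At high energy the entropy is thus $4(N-1)\ln E$ plus a constant that is at most of order $N\ln N$. No term of order $N^{3/2}$ appears in this regime. The limit here is $E\to\infty$ at fixed $N$, and our estimates do not bound the number of states at fixed $E$ as $N\to\infty$.

All of our results concern the moduli space approximation, whose range of validity is discussed in [7]. Within it, (4.7) reduces the whole spectrum to that of $\partial_B$. We have not computed the non-BPS eigenvalues for $N\ge3$.
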